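\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{majorclaim}[theorem]{Major Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{discussion}[theorem]{Discussion}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\gA}{\mathfrak A}
\newcommand{\gM}{\mathfrak M}
\newcommand{\gN}{\mathfrak N}
\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bK}{\mathbb K}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bS}{\mathbb S}
\newcommand{\bc}{\mathbf c}
\newcommand{\rest}{{\restriction}}
\newcommand{\cat}{{}^\frown}
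\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\ds}{\mathrm{ds}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lw}{\mathbb L_{\omega_1,\omega}}

\begin{document}

\title{Transfer theorems for the beth numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, without large cardinals, the consistency of the following: each $\beth_{n+1}$ is as far above $\beth_n$ as we please, and every sentence of $\Lw$ with a model of cardinality $\beth_n^{+\omega_1}$ has one of cardinality $\beth_{n+1}$. The bound is optimal. In the same universe $\omega_1$ is undefinable in models of cardinality $\beth_n$, which answers a question of Ulrich, and the pairs $(\beth_{m+n},\beth_m)$ satisfy transfer, compactness and completeness theorems.

From an inaccessible cardinal we obtain the transfer at every countable index, and the undefinability of $\omega_1$ in every cardinality at once.
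\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
\medskip

\noindent \S0 \quad Introduction

\noindent \S1 \quad Partitions of ordered trees
\begin{quote}[We prove the form of Shelah's partition theorem that we need, and prepare a ground model.]\end{quote}

\noindent \S2 \quad Templates
\begin{quote}[We build models of set theory generated by several trees of indiscernibles. The main point, \ref{stretch}, is that such a model can be stretched and still have a generic filter.]\end{quote}

\noindent \S3 \quad Model theory without large cardinals
\begin{quote}[We prove Theorems \ref{A} and \ref{B}.]\end{quote}

\noindent \S4 \quad All cardinals, from an inaccessible
\begin{quote}[We prove Theorem \ref{C}.]\end{quote}

\section{Introduction}

\subsection{Background and Results}\

A model has \emph{type} $(\lambda,\mu)$ if it has cardinality $\lambda$ and its distinguished predicate $P$ has cardinality $\mu$. The classical two-cardinal problems ask for transfer between types, for compactness, and for completeness. In $L$, Jensen's gap-$n$ theorem deals with the pairs $(\mu^{+n},\mu)$. When power sets are much larger than successors, the natural pairs are $(\beth_n(\mu),\mu)$. The first of these was handled by Shelah \cite{Sh49}, who proved $(\aleph_\omega,\aleph_0)\to(2^{\aleph_0},\aleph_0)$ in ZFC. For other pairs compactness can fail \cite{Sh604}.

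For $\Lw$ the picture is similar. After adding many Cohen reals to a model of GCH, every sentence with a model of cardinality $\aleph_{\omega_1}$ has one of cardinality $2^{\aleph_0}$. This is due to Shelah, and independently to Hrushovski and Veli\v ckovi\'c; see \cite{Sh522}. Above the continuum, spectra can behave irregularly \cite{SiSo}.

The partition theorems of \cite{Sh1176} were proved in order to extend these results from $\beth_1$ to every $\beth_n$. That paper records a question of Ulrich, concerning the following property.

\begin{definition}\label{undef}
Consider sentences $\psi\in\Lw$ which imply that $<$ linearly orders $P$. We say that $\omega_1$ is \emph{undefinable in $\lambda$} when the following holds for each such $\psi$. If for every $\gamma<\omega_1$, $\psi$ has a model of cardinality $\lambda$ in which $P$ has a subset of order type $\gamma$, then $\psi$ has a model of cardinality $\lambda$ in which $P$ is not well ordered.
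\end{definition}

Statement $(*)_n$ of \cite[\S0A]{Sh1176} asks for a universe, preferably obtained without large cardinals, in which a model of cardinality $\beth_{n+1}$ with $P$ of order type $\omega_1$ always yields one with $P$ ill founded. It asks further that a model of cardinality $\aleph_\delta$, $\delta\ge\beth_n^{++}$, be enough to start from. This statement and the two-cardinal problems are left there to planned sequels. As far as we know no proofs have appeared. We solve both, with the optimal bounds.

\begin{theorem}\label{A}
Assume GCH. Let $\kappa_0=\aleph_0$, and let $\kappa_{n+1}>\kappa_n^{+\omega_1}$ be regular for $n<\omega$. In some cardinal preserving forcing extension, $\beth_n=\kappa_n$ for all $n$, and the following hold for all $n$ and all $\psi\in\Lw$.
\begin{enumerate}
\item If $\psi$ has a model $M_\gamma$ of cardinality $\beth_n^{+\gamma}$ for every $\gamma<\omega_1$, then it has a model $N$ of cardinality $\beth_{n+1}$.
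\item If moreover $<$ linearly orders $P$ and each $P^{M_\gamma}$ has a subset of order type $\gamma$, then $N$ can be chosen with $P^N$ not well ordered. In particular $\omega_1$ is undefinable in $\beth_{n+1}$.
\item The existence of a model of $\psi$ of cardinality $\beth_{n+1}$ is equivalent to a $\Sigma^1_1$ condition on the theory $T_\psi$ of \ref{facts}(3).
\end{enumerate}
\end{theorem}

\begin{theorem}\label{B}
In the same extension, let $m,m',n<\omega$ and let $T$ be a countable first order theory. If every finite subset of $T$ has a model of type $(\beth_{m+n}^{+\omega},\beth_m)$, then $T$ has a model of type $(\beth_{m'+n+1},\beth_{m'})$.

Hence $(\beth_{m+n+1},\beth_m)\to(\beth_{m'+n+1},\beth_{m'})$, and these pairs are $\aleph_0$-compact. The set of sentences true in all models of such a type is recursively enumerable.
\end{theorem}

So Jensen's theorem has a counterpart in which gaps are measured by power sets. With an inaccessible cardinal we can pass $\beth_\omega$. Call $\lambda$ \emph{characterizable} if some $\psi\in\Lw$ has a model of cardinality $\lambda$ and no larger one.

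\begin{theorem}\label{C}
Let $\iota$ be inaccessible.
\begin{enumerate}
\item Let $\rho=0$ or $\rho=\rho^{<\iota}\ge\iota$. After forcing with $\Col(\omega,{<}\iota)\times\Add(\omega,\rho)$, $\omega_1$ is undefinable in every infinite cardinal.
\item Assume GCH. Let $\langle\kappa_\alpha:\alpha<\iota\rangle$ be increasing and continuous, with $\kappa_0=\aleph_0$, $\kappa_1>\iota^{+\iota}$, and every $\kappa_{\alpha+1}$ regular. Suppose $\kappa_{\alpha+1}>\kappa_\alpha^{+\iota}$ for successor $\alpha$, and $\kappa_{\alpha+1}=\kappa_\alpha^+$ for limit $\alpha$. In some forcing extension $\omega_1=\iota$, cardinals above $\iota$ are preserved, $\beth_\alpha=\kappa_\alpha$ for $\alpha<\omega_1$, and:
\begin{enumerate}
\item $\omega_1$ is undefinable in every infinite cardinal;
\item for $\alpha<\omega_1$, a sentence of $\Lw$ with models of cardinality $\beth_\alpha^{+\gamma}$ for all $\gamma<\omega_1$ has a model of cardinality $\beth_{\alpha+1}$;
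\item the characterizable infinite cardinals are exactly the $\beth_\alpha^{+\beta}$ with $\alpha,\beta<\omega_1$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}\label{opt}
1) The usual codings of power sets, successors and countable unions show in ZFC that every $\beth_\alpha^{+\beta}$ with $\alpha,\beta<\omega_1$ is characterizable. So $\omega_1$ cannot be lowered in the exponent in \ref{A}(1). Likewise $\omega$ cannot be lowered in \ref{B}.

2) Already for $n=1$, \ref{A}(1) is not a theorem of ZFC. The cardinal $2^{\aleph_1}$ is characterizable, and by Easton's theorem it can lie strictly between $\beth_1^{+\omega_1}$ and $\beth_2$.
\end{remark}

Here is the idea. Instead of stretching a model of $\psi$, we stretch the ground model of set theory, together with a name for a model of $\psi$. We then need a generic filter over the stretched model, which is large and ill founded. We cut the coordinates of its Cohen forcings into internal pieces, so that each antichain involves only finitely many pieces. To each piece we assign a branch through a tree of indiscernible conditions.

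The partition theorem of \S1 is in essence that of \cite[\S1B]{Sh1176}, which develops Harrington's proof of the Halpern--L\"auchli theorem and \cite{Sh288}, \cite{Sh289}. We prove it in the exact form used. Indiscernibles indexed by decreasing sequences of ordinals come from Morley \cite{Mo}. Ultrapowers were used for two-cardinal compactness in \cite{Sh8}, and generic ultrapowers for $\Lw$ in \cite{BaLa}. The new ingredients are the templates of \S2, the construction of generic filters over them, and the absorption of an ultrapower's forcing in \S4.

\subsection{Preliminaries}\

\begin{notation}
We write $s\unlhd t$ if $s$ is an initial segment of $t$, $\lg(t)$ for the length of $t$, and $s\wedge t$ for the longest common initial segment. The set of finite strictly decreasing sequences of ordinals below $\gamma$ is $\ds(\gamma)$.

The forcing $\Add(\kappa,\nu)$ consists of the partial functions from $\nu$ to $2$ of size $<\kappa$. For $\kappa=\kappa^{<\kappa}\le\nu$ it is equivalent to the ${<}\kappa$-support product of $\nu$ copies of ${}^{\kappa>}2$, or of ${}^{\kappa>}\kappa$.

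An \emph{$\omega$-model} is a model whose distinguished copy of the natural numbers is standard.
\end{notation}

\begin{fact}\label{facts}
1) (Erd\H os--Rado) $\beth_\omega(\tau)\to(\tau^+)^k_\tau$ for infinite $\tau$ and finite $k$.

2) (Easton) Let $\bP$ be $\kappa$-c.c.\ and $\bQ$ be ${<}\kappa$-closed. Then $\bQ$ remains ${<}\kappa$-distributive after forcing with $\bP$. If $D\subseteq\bP\times\bQ$ is dense open, then $\{p:(p,q)\in D\}$ is predense for a dense set of $q$. Hence any generic filters for $\bP$ and $\bQ$ are mutually generic.

3) For $\psi\in\Lw$ there is a countable first order theory $T_\psi$, in a larger vocabulary, such that in every extension of the universe the infinite models of $\psi$ are the reducts of the $\omega$-models of $T_\psi$. We regard $T_\psi$ as a real.

4) (Lopez-Escobar) Suppose that for each $\gamma<\omega_1$ a countable first order theory has an $\omega$-model in which a fixed definable linear order has type $\gamma$. Then it has a countable $\omega$-model in which that order is ill founded.

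5) Products of Cohen forcings and L\'evy collapses are weakly homogeneous, so their trivial condition decides all statements with ground model parameters.
\end{fact}

See \cite{Ke} for (3) and (4), and \cite{Je} for the rest. We also force over ill founded models of set theory, in the usual way. Given a filter meeting the dense sets of the model, take the names modulo equality forced by members of the filter. The resulting structure has the same ordinals and satisfies the forcing theorem.

\section{Partitions of ordered trees}

\subsection{The definitions}\

\begin{definition}\label{trees}
1) An \emph{ordered tree} of height $\rho$ is $\cT={}^{\rho>}2$ together with a well ordering $<_\xi$ of each level $\cT_\xi={}^\xi2$.

2) An \emph{embedding} $h:\cT\to\cS$ maps each level of $\cT$ into a level of $\cS$, preserves the orderings of the levels, and satisfies $h(t\rest\zeta)\cat\langle t(\zeta)\rangle\unlhd h(t)$ whenever $\zeta<\lg(t)$.

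3) A finite $A\subseteq\cT$ is \emph{closed} if $s,t\in A$ and $\lg(s)\le\lg(t)$ imply that $s\wedge t$ and $t\rest\lg(s)$ are in $A$. We let $A^-$ be $A$ without its top level.

4) Two closed sets are \emph{similar} if some bijection between them preserves $\unlhd$, the comparison of lengths, the orderings of the levels, and the digits $t(\lg s)$ for $\lg(s)<\lg(t)$. Two finite tuples are similar if such a bijection between their closures carries one to the other.

5) $\cS\to(\cT)^m_\sigma$ means: for every colouring of the tuples from $\cS$ of length $\le m$ with $\sigma$ colours, there is an embedding $\cT\to\cS$ under which similar tuples receive the same colour.

6) An uncountable cardinal $\theta$ is \emph{good} when the following holds. Let $\cS$ be an ordered tree of height $\theta^+$ and $\cT$ one of cardinality $<\theta$. Let $m<\omega$, and let $\bc$ colour the closed subsets of $\cS$ with $\sigma<\theta$ colours. Then there is an embedding $h:\cT\to\cS$ such that, for closed $A\subseteq\cT$ with $|A|\le m$, $\bc(h[A])$ depends only on $A^-$ and the similarity type of $A$.
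\end{definition}

The closure of a $k$-tuple consists of the restrictions of its members to the lengths of their meets, so its size is bounded in terms of $k$. Thus there are finitely many similarity types of each length. Embeddings preserve them, and corresponding subtuples of similar tuples are similar.

\begin{claim}\label{base}
There is a recursive ordered tree $\cT^0$ of height $\omega$ which realizes every similarity type.
\end{claim}

\begin{proof}
Let $A$ be closed, with levels $\zeta_0<\dots<\zeta_{r-1}$. A node of $A$ is determined by its length and its digits at the lower $\zeta_l$. So, ignoring the level orderings, $A$ can be copied onto any $r$ prescribed finite levels by inserting zeros elsewhere. Allot disjoint sets of levels to the different types, and order the levels accordingly.
\end{proof}

\subsection{Forcing the partition relation}\

\begin{majorclaim}\label{good}
If $\theta=\theta^{<\theta}>\aleph_0$ and $\nu\ge\beth_\omega(\theta)$, then $\Add(\theta,\nu)$ forces that $\theta$ is good.
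\end{majorclaim}

\begin{proof}
In the extension let $\cS,\cT,m,\sigma,\bc$ be given. Identify a closed set with its enumeration by length, and by $<_\xi$ within level $\xi$. We may assume that $m\ge2$, that $\bc$ is defined on all finite tuples, and that the colour of a tuple determines its similarity type.

\medskip\noindent$(*)_1$ There are $\delta<\theta^+$ and $S_0\subseteq{}^{\delta>}2$ of cardinality $\theta$ such that:
\begin{enumerate}
\item[(a)] $S_0$ contains $\langle0\rangle,\langle1\rangle$ and nodes of every length $<\delta$, and is closed under initial segments, final segments, and concatenation of fewer than $\theta$ members.
\item[(b)] Let $A\subseteq S_0$ and $J$ have size $<\theta$. For $j\in J$ let $r_j\in S_0$ and $r_j\unlhd x_j\in{}^\delta2$. Then there are $y_j\in S_0$, all of one length, with $r_j\unlhd y_j$ and $\bc(\bar a\cat y_{\bar\jmath})=\bc(\bar a\cat x_{\bar\jmath})$ for all finite tuples $\bar a$ from $A$ and $\bar\jmath$ from $J$.
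\end{enumerate}

[Why? Take $\mathfrak B\prec H(\chi)$ of size $\theta$, closed under sequences of length $<\theta$, with $\theta\cup\{\theta,\cS,\bc\}\subseteq\mathfrak B$. Let $\delta=\mathfrak B\cap\theta^+$ and $S_0=\cS\cap\mathfrak B$. In (b) we may take $J\subseteq\theta$. Then $A$, $\langle r_j:j\in J\rangle$ and the table of colours belong to $\mathfrak B$, and elementarity applies.]
\medskip

By the chain condition we can absorb $\theta$ coordinates of the generic into the ground model. So we may assume that $\cT$, an enumeration $\langle e_i:i<\theta\rangle$ of $S_0$, and $\bc\rest S_0$ are in the ground model, and that all of the above is forced for names $\dot\cS,\dot\bc$. We now work in the ground model.

Present the forcing as the set of functions from subsets of $\nu$ of size $<\theta$ into ${}^{\theta>}\theta$. For $q\in{}^{\theta>}\theta$ let $r(q)\in S_0$ be the concatenation of the $e_{q(i)}$, $i<\lg(q)$. Let $\dot x_\alpha$ name the union of the $r(p(\alpha))$ for $p$ in the generic filter. The $\dot x_\alpha$ are forced to be distinct nodes of length $\delta$.

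For nonempty $v\in[\nu]^{\le m}$, let $\dot x_v$ list the $\dot x_\alpha$, $\alpha\in v$, in increasing order of $\alpha$. Choose $w(v)\in[\nu]^\theta$ containing $v$ and supporting a maximal antichain deciding $\dot\bc(\bar a\cat\dot x_v)$, for each finite tuple $\bar a$ from $S_0$. Enumerate $w(v)$ without repetition as $\langle w_i(v):i<\theta\rangle$, starting with $v$ in increasing order. For a condition $p$ with domain in $\theta$, let $p^v$ be its copy on $w(v)$. By Erd\H os--Rado with $2^\theta$ colours:

\medskip\noindent$(*)_2$ There is $Y\subseteq\nu$ of order type $\theta^+$ such that for nonempty $v,v'\in[Y]^{\le m}$:
\begin{enumerate}
\item[(a)] whether $p^v\Vdash\dot\bc(\bar a\cat\dot x_v)=\varepsilon$ depends only on $p,\bar a,\varepsilon,|v|$;
\item[(b)] whether $w_i(v)=w_j(v')$ depends only on $i,j$ and the order pattern of $(v,v')$.
\end{enumerate}

Let $Y'$ consist of the members of $Y$ in nonzero limit positions. For $E\subseteq|v|$, let $v\rest E$ be the part of $v$ in the positions $E$.

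\medskip\noindent$(*)_3$ There are sets $\cE_l$, $l\le m$, of functions $[Y']^l\to\nu$ such that:
\begin{enumerate}
\item[(a)] for functions from these sets, $f(u)=f'(u')$ implies $f=f'$ and $u=u'$;
\item[(b)] for $1\le k\le m$ and $i<\theta$ there are $E\subseteq k$ and $f\in\cE_{|E|}$ with $w_i(v)=f(v\rest E)$ for all $v\in[Y']^k$;
\item[(c)] $\cE_1$ contains the function $\id:\{\alpha\}\mapsto\alpha$.
\end{enumerate}

[Why? Fix $k,i$. Call a position \emph{essential} if changing only that member of $v\in[Y]^k$ changes $w_i(v)$. By $(*)_2$(b) this happens always or never. Let $E$ be the set of essential positions. If $v\rest E=v'\rest E$, we can pass from each of $v,v'$ to their pointwise minimum by lowering inessential members one at a time, from left to right. So $w_i(v)$ is a function $f$ of $v\rest E$. Every $u\in[Y']^{|E|}$ is such a $v\rest E$. Let the $\cE_l$ consist of these functions, restricted to $Y'$. Then (b) and (c) hold.

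Suppose $f(u)=f'(u')$, where $f,f'$ come from $(k,i),(k',j)$, and suppose $y\in u\setminus u'$. Let $y^+$ be the successor of $y$ in $Y$. Complete $u,u'$ to $v,v'\subseteq Y$ with inessential members other than $y,y^+$. Replacing $y$ by $y^+$ in $v$ keeps the pattern of $(v,v')$, so it does not change $w_i(v)$. This contradicts essentiality. By symmetry $u=u'$. The pattern of $(v,v')$ can be copied over any other subset of $Y'$ of the same size as $u$, so $f=f'$.]
\medskip

A \emph{promise on level $\xi$} is a function $p$ with values in ${}^{\theta>}\theta$, defined on fewer than $\theta$ pairs $(f,\bar t)$. Here $f\in\cE_l$ and $\bar t$ is an $l$-tuple of distinct nodes of $\cT_\xi$. Missing values are read as the empty sequence. The \emph{lift} of $p$ to a higher level is $(f,\bar t)\mapsto p(f,\bar t\rest\xi)$, where $\bar t\rest\xi$ is taken nodewise.

For $J\subseteq Y'$ and one-to-one $\ell:J\to\cT_\xi$, define a condition $p^\ell$ by
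\[
p^\ell(f(u))=p(f,\ell(u))\qquad(u\subseteq J),
\]
where $\ell(u)$ lists the labels of the members of $u$ in increasing order of those members. This is well defined by $(*)_3$(a).

Say that $p$ \emph{decides} $(\bar a,\bar t)$ as $\varepsilon$ if $p^\ell\Vdash\dot\bc(\bar a\cat\dot x_v)=\varepsilon$, where $\ell$ has domain $v$ and $\ell(v)=\bar t$. By $(*)_2$(a) and $(*)_3$(b), the choice of $v$ is irrelevant. Decisions persist under extensions and lifts. Any extension of $p^\ell\rest w(v)$ within $w(v)$ is induced by an extension of $p$ that changes only entries whose tuple is a subsequence of $\bar t$. In particular $p$ can be extended to decide any $(\bar a,\bar t)$ with $1\le\lg(\bar t)\le m$.

Next we take care of the level orderings. Let $\pi$ range over partial functions $\cE_0\to{}^{\theta>}\theta$, and $q,q'$ over partial functions $\cE_1\to{}^{\theta>}\theta$, all of size $<\theta$. For $\alpha<\beta$ in $Y'$, let $[\pi,q,q']$ be the condition with values $\pi(f)$ at $f(\emptyset)$, $q(f)$ at $f(\{\alpha\})$, and $q'(f)$ at $f(\{\beta\})$. Whether it forces $\dot x_\beta<_\delta\dot x_\alpha$ does not depend on $\alpha<\beta$.

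\medskip\noindent$(*)_4$ There are $\pi^*,q^*$ such that $[\pi,q,q']$ does not force $\dot x_\beta<_\delta\dot x_\alpha$ whenever $\pi$ extends $\pi^*$ and $q,q'$ extend $q^*$.

[Why? Otherwise choose $\pi_k,q_k,q'_k$ for $k<\omega$ such that $[\pi_k,q_k,q_k']$ forces this, $\pi_{k+1}$ extends $\pi_k$, and $q_{k+1},q'_{k+1}$ extend $q'_k$. Take $\alpha_0<\alpha_1<\cdots$ in $Y'$. Use the union of the $\pi_k$ on the coordinates $f(\emptyset)$, and $q_k$ on the coordinates $f(\{\alpha_k\})$. The resulting condition forces the $\dot x_{\alpha_k}$ to be $<_\delta$-decreasing, which is impossible.]
\medskip

We now define promises $p_\xi$ and $h:\cT\to S_0$ by recursion on levels, keeping $r(p_\xi(\id,t))=h(t)$ for $t\in\cT_\xi$. At level $0$ start with the promise given by $\pi^*$ and $q^*$. At a later level $\xi$ start with the union of the lifts of the earlier promises. Extend the current promise $p$ in four steps.
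\begin{enumerate}
\item[(i)] If $\xi=\zeta+1$, first append a letter to each $p(\id,t)$, so that $r(p(\id,t))=h(t\rest\zeta)\cat\langle t(\zeta)\rangle$. Then treat in turn each ordered pair $\langle t,t'\rangle$ of distinct nodes with a common predecessor. Its entries for $\cE_2$ are still empty. So by $(*)_4$ we can decide its colour to be that of an increasing pair.
\item[(ii)] Decide all $(\bar a,\bar t)$, where $\bar a$ is a tuple of previously defined values of $h$ and $\bar t$ consists of at most $m$ distinct nodes of $\cT_\xi$.
\item[(iii)] Let $\ell$ be an order isomorphism from a subset of $Y'$ onto $(\cT_\xi,<_\xi)$. The condition $p^\ell$ forces $r(p(\id,\ell(\alpha)))\unlhd\dot x_\alpha$ for each $\alpha\in\operatorname{dom}(\ell)$. It also forces the decided colours for all $<_\xi$-increasing tuples $\bar t$. By $(*)_1$(b) it forces that there are nodes $h(t)\in S_0$, all of one length, which extend the $r(p(\id,t))$ and have these colours. The forcing adds no sequences of length $<\theta$, so we can choose such nodes in the ground model.
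\item[(iv)] Append a letter to each $p(\id,t)$, so that $r(p(\id,t))=h(t)$.
\end{enumerate}
Since $|\cT|<\theta$, all these steps preserve the size restrictions. Two distinct nodes of one level separate at a successor level, where (i) applies. Hence $h$ preserves the level orderings, and it is an embedding.

Finally let $A$ be closed with $|A|\le m$. Let $\bar a$ list $A^-$, let $\bar t$ list the top level in increasing order, and let $\zeta$ be the least ordinal above the lengths of the members of $A^-$. As $A$ is closed under meets, $\bar t\rest\zeta$ has no repetitions. So $\bc(h[A])$ is the value decided by $p_\zeta$ for $(h(\bar a),\bar t\rest\zeta)$. This pair is determined by $A^-$ and the similarity type of $A$.
\end{proof}

\begin{conclusion}\label{arrow}
Let $\kappa^*$ be a strong limit cardinal of uncountable cofinality which is a limit of good cardinals. Given $\sigma<\kappa^*$ and countably many ordered trees of size $<\kappa^*$, there is an ordered tree $\cS$ of size $<\kappa^*$ such that $\cS\to(\cT)^m_\sigma$ for all $m$ and each given $\cT$.
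\end{conclusion}

\begin{proof}
We may take $\sigma$ infinite. Choose good $\theta_1<\theta_2<\dots$ below $\kappa^*$, with $\theta_1$ above $\sigma$ and the sizes of the given trees, and with $2^{\theta_l}<\theta_{l+1}$. Let $\cS$ be any ordered tree of height $\sup_l\theta_l$, and let $\cS^l$ be its part below height $\theta_l^+$. It suffices to treat colourings of closed sets of size at most $m$.

Write $A^{-k}$ for $A$ without its top $k$ levels. Suppose that, after composing with the embeddings already chosen, the colour of $A\subseteq\cS^l$ depends only on its type and on $A^{-k}$. Colour each closed $B$ by the finite list of the colours of the sets $A$ with $A^{-k}=B$, one entry for each type. Apply the goodness of $\theta_l$ to this colouring, embedding $\cS^{l-1}$, or $\cT$ if $l=1$. Now the original colour depends only on the type and on $A^{-(k+1)}$. Starting with $l=m$ and $k=0$, we finish in $m$ steps.
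\end{proof}

\begin{claim}\label{prep}
Assume GCH, and let $\langle\kappa_i:i<\omega\rangle$ be as in Theorem \ref{A}. In some cofinality preserving extension, for every $i$ we have $\kappa_i^{<\kappa_i}=\kappa_i$ and $\beth_\omega(\kappa_i)=\kappa_i^{+\omega}$, and $\kappa_i^{+\omega_1}$ is a strong limit and a limit of good cardinals.
\end{claim}

\begin{proof}
Iterate $\Add(\theta,\theta^{+\omega+1})$ with full support and in increasing order, over the cardinals $\theta=\tau^{+3}$, where $\tau=\kappa_i^{+\omega\cdot2\cdot\xi}$, $i<\omega$ and $0<\xi<\omega_1$. The usual factor analysis of reverse Easton iterations \cite{Cu} shows that cofinalities are preserved.

The part before stage $\theta$ has a dense set of size at most $\tau^+$. So GCH holds from $\tau^+$ upward when we reach $\theta$, and \ref{good} applies. The rest of the iteration adds no sequences of length $2^\theta=\theta^{+\omega+1}$, so $\theta$ stays good. No $\omega_1$-sequences are added, so $2^\mu=\mu^{\aleph_1}=\mu^+$ at each limit $\mu$ of stages. The remaining assertions follow by counting names.
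\end{proof}

\section{Templates}

Throughout this section $n<\omega$ is fixed.

\subsection{The definitions}\

\begin{definition}\label{frame}
Let $L$ be a countable vocabulary containing $\in$, $<^*$ and constants $\kappa_0,\dots,\kappa_{n+1},\lambda,\bB$. A \emph{frame} is an $L$-structure satisfying:
\begin{enumerate}
\item[(a)] ZFC without power set, with separation and collection for $L$;
\item[(b)] $<^*$ is a linear order of the universe, in which every nonempty definable class has a least element;
\item[(c)] $\kappa_0<\dots<\kappa_{n+1}$ are infinite regular cardinals with $\kappa_i^{<\kappa_i}=\kappa_i$, $\mathcal P(\mathcal P(\kappa_{n+1}))$ exists, and $\lambda\le\kappa_{n+1}$ is an ordinal;
\item[(d)] $\bB$ is a forcing notion whose conditions lie in $H(\kappa_0)$.
\end{enumerate}
Inside a frame we write
\[
\bC_i={}^{\kappa_i>}2,\qquad \bP=\bB\times\prod_{i\le n}\Add(\kappa_i,\kappa_{i+1}).
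\]
By (b) a frame has definable Skolem functions, which we call \emph{terms}.
\end{definition}

\begin{definition}\label{template}
1) An \emph{index structure} is a disjoint union $I=I_1\cup\dots\cup I_{n+1}$, where $I_1,\dots,I_n$ are ordered trees and $I_{n+1}$ is a well ordered set. Tuples are similar if they have the same distribution among the components and their parts in each component are similar. In $I_{n+1}$ this means having the same order pattern. Let $I^0$ consist of $n$ copies of $\cT^0$ and a copy of $\omega$.

2) We consider the following conditions on elements $\langle c_a:a\in I\rangle$ of a frame.
\begin{enumerate}
\item[(T1)] For $1\le i\le n$, the map $a\mapsto c_a$ sends $I_i$ into $\bC_i$ and preserves $\unlhd$. On $I_{n+1}$ it is a strictly increasing map into $\lambda$.
\item[(T2)] If $0\le i\le n$ and $\bar a,\bar b$ are similar tuples from $I_{>i}$, then for each formula $\varphi$,
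\[
(\forall z\in H(\kappa_i^+))\,[\varphi(z,c_{\bar a})\leftrightarrow\varphi(z,c_{\bar b})].
\]
\item[(T3)] Let $1\le i\le n$, let $\tau$ be a term, and let $\bar a$ be a tuple from $I_{\ge i}$. Let $t_1,\dots,t_k$ be distinct nodes on one level of $I_i$, longer than all members of $\bar a$ in $I_i$. Then for all $z\in H(\kappa_{i-1}^+)$: if $\tau(z,c_{\bar a})$ is a dense open subset of $\bC_i^k$, it contains $(c_{t_1},\dots,c_{t_k})$.
\end{enumerate}

3) A \emph{template} is a frame with elements $\langle c_a:a\in I^0\rangle$ satisfying (T1)--(T3), which is generated under terms by its $H(\kappa_0)$ and the $c_a$.

4) A \emph{$\gamma$-family} in a frame is a system $\langle c^s_a:s\in\ds(\gamma),\,a\in I^0\rangle$ with two properties. For each $s$, the $c_a^s$ satisfy (T1) and (T3). If $s\unlhd s'$, $i\le n$, and $\bar a,\bar b$ are similar tuples from $I^0_{>i}$ of length at most $\lg(s)$, then $c^s_{\bar a}$ and $c^{s'}_{\bar b}$ have the same type over $H(\kappa_i^+)$.
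\end{definition}

Conditions (T1)--(T3) are first order schemata. So is the assertion that a function $F$ is a $\gamma$-family. The symbol $F$ will not belong to $L$.

\subsection{Existence}\

\begin{claim}\label{family}
Let $\gA=(H(\chi),\in,\dots)$ be a frame. Suppose that for $1\le i\le n$ some cardinal $\kappa^*$ as in \ref{arrow} lies between $\kappa_{i-1}$ and $\kappa_i$.

1) If $\gamma$ is an ordinal, countable in case $n>0$, and $\beth_{\omega(\gamma+1)}(\kappa_n)\le\lambda$, then $\gA$ has a $\gamma$-family.

2) If $k<\omega$ and $\beth_\omega(\kappa_n)\le\lambda$, then there are $c_a$, $a\in I^0$, satisfying (T1), (T3), and (T2) for tuples of length at most $k$.
\end{claim}

\begin{proof}
1) We treat the components in the order $i=n+1,n,\dots,1$. Let $C$ be the countable set of the $c^s_a$ already chosen. Let $Z=H(\kappa_{i-1}^+)\cup C$ and $\sigma=2^{|Z|}$. We choose structures $X_\beta$, $\beta\le\gamma$, each with a fixed copy of $I^0_i$, such that
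\[
X_\beta\to(X_{\beta'})^m_\sigma\qquad\text{for all }\beta'<\beta\text{ and }m<\omega.
\]
We also choose a map $h$ on $X_\gamma$.

For $i=n+1$, let $X_\beta$ be the ordinal $\beth_{\omega(\beta+1)}(\kappa_n)$ and let $h$ be the identity. Here embeddings are increasing maps, and the arrow is the Erd\H os--Rado theorem.

For $i\le n$, let $X_0=\cT^0$, and use \ref{arrow} to choose ordered trees $X_\beta$ of size $<\kappa^*$. Define a $\unlhd$-preserving $h:X_\gamma\to\bC_i$ level by level. Demand that the image of each $k$-tuple of distinct nodes of one level lie in every dense open subset of $\bC_i^k$ definable from $Z$ and the values of $h$ on lower levels. There are fewer than $\kappa_i$ demands and $\bC_i$ is ${<}\kappa_i$-closed, so this is possible.

In either case, let $s^*$ be the last member of $s\in\ds(\gamma)$, with $\emptyset^*=\gamma$. Define embeddings $e_s:X_{s^*}\to X_\gamma$, starting with the identity. Given $e_s$ and $\beta<s^*$, colour the tuples from $X_{s^*}$ of length at most $\lg(s)+1$ by the types over $Z$ of their images under $h\circ e_s$. Take a homogeneous embedding $e':X_\beta\to X_{s^*}$, and let $e_{s\cat\langle\beta\rangle}=e_s\circ e'$. For $a\in I^0_i$, let $c^s_a$ be the image under $h\circ e_s$ of the copy of $a$ in $X_{s^*}$.

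Conditions (T1) and (T3) hold by the choice of $h$. Suppose $s\unlhd s'$ and $\bar a,\bar b$ are similar tuples from $I^0_i$ of length at most $\lg(s)$. Then $c^s_{\bar a}$ and $c^{s'}_{\bar b}$ are images under $h\circ e_s$ of similar tuples, so they have the same type over $Z$. The set $Z$ contains all elements chosen for the other components: the higher ones are in $C$, and the lower ones are in $H(\kappa_{i-1}^+)$. So the last requirement of \ref{template}(4) follows by changing one component at a time.

2) For the top component use a single increasing $\omega$-sequence in $\lambda$ which is indiscernible over $H(\kappa_n^+)$ for tuples of length at most $k$. Treat the other components as in (1), with $\gamma=k$, and take $s$ of length $k$.
\end{proof}

\begin{claim}\label{limit}
Let the frame $\gM$ be an $\omega$-model, and let $\gamma$ be a constant of $L$ with $\gM\models\gamma<\kappa_0^+$. Suppose that $\gM$ has a $\gamma$-family in the sense of the first order schema, and that $\gamma^{\gM}$ is ill founded.

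Then there is a template $\gN$, in $L$ with countably many new constants, such that
\[
H(\kappa_0)^{\gN}=H(\kappa_0)^{\gM},\qquad H(\kappa_0^+)^{\gN}\subseteq H(\kappa_0^+)^{\gM},
\]
tuples from $H(\kappa_0^+)^{\gN}$ satisfy the same $L$-formulas in $\gN$ and $\gM$, and $\gamma^{\gN}$ is ill founded. In particular $\gN$ is an $\omega$-model.
\end{claim}

\begin{proof}
Let $\gamma>\beta_0>\beta_1>\cdots$ in $\gM$, let $s_k=\langle\beta_l:l<k\rangle$, and let $Z=H(\kappa_0^+)^{\gM}$. For $\bar z$ from $Z$, the truth value of $\varphi(\bar z,c^{s_k}_{\bar a})$ is the same for all $k\ge\lg(\bar a)$. These eventual values form a complete type over $Z$, finitely satisfiable in $\gM$. Let $\langle c_a:a\in I^0\rangle$ realize it in an elementary extension. It satisfies (T1)--(T3).

Add constants for the $\beta_k$. They lie in $Z$, so this preserves (T2) and (T3). Let $\gN$ be generated by $H(\kappa_0)^{\gM}$ and the $c_a$. Suppose $\tau(\bar z,c_{\bar a})\in H(\kappa_0^+)$, and let $k=\lg(\bar a)$. Then $z'=\tau(\bar z,c^{s_k}_{\bar a})$ is in $Z$, and the equation $\tau(\bar z,c_{\bar a})=z'$ belongs to our type. The assertions follow.
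\end{proof}

\subsection{Stretching}\

The next claim is proved in ZFC, with no assumption on how the universe was obtained.

\begin{majorclaim}\label{stretch}
Assume:
\begin{enumerate}
\item[(a)] $\gN$ is a template;
\item[(b)] $|\gN|\le\mu_1\le\dots\le\mu_{n+1}$ are cardinals, with $2^{<\mu_i}=\mu_i$ and $\mu_{i+1}\le2^{\mu_i}$ for $1\le i\le n$;
\item[(c)] $g$ is a filter on $\bB^{\gN}$, and $F_\xi$, for $\xi<\mu_1$, is a chain in $\bC_0^{\gN}$;
\item[(d)] for $k<\omega$ and distinct $\xi_1,\dots,\xi_k$, the set $g\times F_{\xi_1}\times\dots\times F_{\xi_k}$ meets every dense open subset of $\bB\times\bC_0^k$ that belongs to $\gN$.
\end{enumerate}
Then there is $\gN^*\succ\gN$ with the same $H(\kappa_0^+)$, in which $\lambda$ has exactly $\mu_{n+1}$ predecessors. Moreover there is a filter on $\bP^{\gN^*}$, generic over $\gN^*$, whose first factor is $g$.
\end{majorclaim}

\begin{proof}
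Let $I\supseteq I^0$ be an index structure in which $I_i$ has height $\mu_i$ for $1\le i\le n$, and $I_{n+1}$ has order type $\mu_{n+1}$. Then $|I_i|=\mu_i$ for each $i$.

For $\bar z$ from $H(\kappa_0)^{\gN}$ and $\bar a$ from $I$, declare $\varphi(\bar z,c_{\bar a})$ true if $\gN\models\varphi(\bar z,c_{\bar b})$ for a similar tuple $\bar b$ from $I^0$. By \ref{base} and (T2) this defines a complete consistent theory. Let $\gN^*$ be its model generated by $H(\kappa_0)^{\gN}$ and the $c_a$, $a\in I$.

Then $\gN\prec\gN^*$. Conditions (T1)--(T3) hold for $I$, since each instance concerns one finite tuple and depends only on its similarity type. The model $\gN^*$ has cardinality $\mu_{n+1}$, and by (T1) so has the set of predecessors of $\lambda$.

For each $i\le n$, every element of $\gN^*$ has the form
\begin{equation}\label{form}
\tau(z,c_{\bar a}),\qquad z\in H(\kappa_i),\quad\bar a\text{ from }I_{>i},
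\end{equation}
where $z$ codes a finite tuple from $H(\kappa_0)^{\gN}\cup\{c_b:b\in I_{\le i}\}$.

\medskip\noindent$(*)_1$ The models $\gN$ and $\gN^*$ have the same $H(\kappa_0^+)$. For $1\le i\le n+1$, $\kappa_i$ has at most $\mu_i$ predecessors in $\gN^*$.

[Why? If the element \eqref{form} is in $H(\kappa_i^+)$, then by (T2) it does not change when $\bar a$ is replaced by a similar tuple from $I^0$. So it lies in the hull of $\gN\cup\{c_b:b\in I_{\le i}\}$. This handles $i\le n$, and the case $i=n+1$ is immediate.]

\medskip\noindent$(*)_2$ For $1\le i\le n$ and $x\in{}^{\mu_i}2$, let $F_x=\{c_{x\rest\xi}:\xi<\mu_i\}\subseteq\bC_i$. If $x_1,\dots,x_k$ are distinct, then $F_{x_1}\times\dots\times F_{x_k}$ meets every dense open subset of $\bC_i^k$ in $\gN^*$.

[Why? Write the dense set as $\tau(z,c_{\bar a})$, with $z\in H(\kappa_{i-1})$ and $\bar a$ from $I_{\ge i}$. Take $\xi$ above the lengths of the members of $\bar a$ in $I_i$, and so large that the $x_l\rest\xi$ are distinct. Apply (T3).]
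\medskip

Fix $i\le n$. Call $X\in\gN^*$ \emph{small} if $\gN^*$ satisfies that $X\subseteq\kappa_{i+1}$ and $|X|\le\kappa_i$.

\medskip\noindent$(*)_3$ The predecessors of $\kappa_{i+1}$ in $\gN^*$ can be partitioned, externally, into small sets called \emph{pieces}, so that every small set is covered by finitely many pieces.

[Why? List the terms as $\tau_r$, $r<\omega$. For $\bar a$ from $I_{>i}$ of the appropriate length, let $w_r(\bar a)$ be the union, computed in $\gN^*$, of all small sets of the form $\tau_r(z,c_{\bar a})$ with $z\in H(\kappa_i)$. It is small because $|H(\kappa_i)|=\kappa_i$ there, and it is definable from $c_{\bar a}$ alone. By \eqref{form}, every small set is contained in some $w_r(\bar a)$.

For fixed $r,\bar a,r'$, the intersection $w_r(\bar a)\cap w_{r'}(\bar b)$ takes only finitely many values as $\bar b$ varies. Indeed, its image under the $<^*$-first injection of $w_r(\bar a)$ into $\kappa_i$ belongs to $H(\kappa_i^+)$. By (T2) this image depends only on the similarity type of $\bar a\cat\bar b$.

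Well order the pairs $(r,\bar a)$, first by $r$. Let $X(r,\bar a)$ be $w_r(\bar a)$ minus all earlier sets $w_{r'}(\bar b)$. Only $r'\le r$ occur, so by the previous paragraph it is enough to subtract finitely many of these sets. Hence $X(r,\bar a)$ belongs to $\gN^*$, and $w_r(\bar a)$ is covered by $X(r,\bar a)$ and finitely many earlier $w_{r'}(\bar b)$. By induction along the well ordering, each $w_r(\bar a)$ is covered by finitely many sets $X(r',\bar b)$. The nonempty ones are the pieces.]
\medskip

By $(*)_1$ there are at most $\mu_{i+1}$ pieces. So we can assign to the pieces $X$ chains $F_X\subseteq\bC_i$ with distinct indices, taken from (c) if $i=0$ and from $(*)_2$ if $i>0$. For each piece choose an injection $f_X:X\to\kappa_i$ in $\gN^*$. Let $G_i$ be the set of $p\in\Add(\kappa_i,\kappa_{i+1})^{\gN^*}$ such that
\[
\text{for every piece $X$ there is $s\in F_X$ with }p\rest X\subseteq s\circ f_X.
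\]
As each $F_X$ is a chain, $G_i$ is a filter.

\medskip\noindent$(*)_4$ The filter $g\times G_0$ is generic over $\gN^*$, and so is each $G_i$ with $1\le i\le n$.

[Why? Consider $g\times G_0$. Let $A\in\gN^*$ be a maximal antichain of $\bB\times\Add(\kappa_0,\kappa_1)$. By the $\kappa_0^+$-c.c., the union of the domains of the second coordinates of its members is small. So it is covered by pieces $X_1,\dots,X_k$.

Let $D$ be the set of $(b,s_1,\dots,s_k)\in\bB\times\bC_0^k$ for which $(b,\bigcup_l s_l\circ f_{X_l})$ extends a member of $A$. Then $D\in\gN^*$, and $D$ is dense open because $A$ is maximal and $\kappa_0$ is regular. By $(*)_1$, $D\in\gN$. By (d), $g\times G_0$ meets $A$. For $i>0$ the argument is the same, without $\bB$ and using $(*)_2$.]
\medskip

In $\gN^*$, for $1\le i\le n$, the forcing $\bB\times\prod_{l<i}\Add(\kappa_l,\kappa_{l+1})$ is $\kappa_i$-c.c.\ and $\Add(\kappa_i,\kappa_{i+1})$ is ${<}\kappa_i$-closed. Applying \ref{facts}(2) inside $\gN^*$, we see by induction that $g\times G_0\times\dots\times G_n$ is generic.
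\end{proof}

\section{Model theory without large cardinals}

Let $V$ be the model of \ref{prep}. Let $G$ be generic over $V$ for the full product $\prod_{i<\omega}\Add(\kappa_i,\kappa_{i+1})$. By Easton's argument cardinals are preserved, and in $V[G]$ we have $\beth_i=\kappa_i=2^{<\kappa_i}$. By \ref{facts}(2), every structure on an ordinal below $\kappa_{n+1}$ lies in $V[G_{\le n}]$, the extension by the factors with $i\le n$.

\begin{proof}[Proof of Theorem \ref{A}]
For a countable theory $T$, consider this condition.
\begin{enumerate}
\item[$\circledast$] There are a countable template $\gN$, which is an $\omega$-model with $\kappa_0=\omega$, and a filter $g\subseteq\bB^{\gN}$ generic over $\gN$. There are in $\gN$ a $\bB$-name $\dot T$ with $\dot T^g=T$, a $\bP$-name $\dot M$, and $p\in g$ which forces that $\dot M$ is an $\omega$-model of $\dot T$ with universe $\lambda$.
\end{enumerate}
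This is a $\Sigma^1_1$ condition on $T$.

\medskip\noindent$\boxplus_1$ (ZFC) If $\circledast$ holds and $2^{<\beth_i}=\beth_i$ for $1\le i\le n$, then $T$ has an $\omega$-model of cardinality $\beth_{n+1}$.

[Why? Since $\gN$ is countable, there is a perfect set of Cohen reals any finitely many of which are mutually generic over $\gN[g]$. Their initial segments give chains as in \ref{stretch}(c),(d). Apply \ref{stretch} with $\mu_i=\beth_i$. The resulting generic extension of $\gN^*$ is an $\omega$-model in which $\dot T$ is interpreted as $T$. So $\dot M$ is interpreted as a real $\omega$-model of $T$, of cardinality $\beth_{n+1}$.]

\medskip\noindent$\boxplus_2$ In $V[G]$, the hypothesis of \ref{A}(1) implies $\circledast$ for $T=T_\psi$. Under the hypothesis of \ref{A}(2), we can also arrange that $p$ forces an ill founded ordinal of $\gN$ to embed into $P^{\dot M}$.

[Why? The real $T$ belongs to $V[g]$, where $g$ is the part of $G_0$ on a countable set of coordinates. Rearranging coordinates, we regard $V[G_{\le n}]$ as an extension by $\bP=\bB\times\prod_{i\le n}\Add(\kappa_i,\kappa_{i+1})$, where $\bB=\Add(\omega,\omega)$ adds $g$. Let $\dot T\subseteq H(\omega)$ be a $\bB$-name for $T$.

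For $\gamma<\omega_1$ let $\lambda_\gamma=\beth_{\omega(\gamma+1)}(\kappa_n)^V$. This is $\kappa_n^{+\gamma'}$ for some countable $\gamma'\ge\gamma$. So in $V[G_{\le n}]$, for every $\gamma$, $T$ has an $\omega$-model with universe $\lambda_\gamma$. In case (2) we may assume that $\gamma$ embeds into its $P$. By homogeneity over $V[g]$, a single $p\in g$ forces all this. Choose names $\dot M_\gamma$ for these models.

In $V$, let $\gA_\gamma$ be a frame on $H(\chi)$ with $\lambda=\lambda_\gamma$, and with further constants for $\gamma$, $\dot T$ and $\dot M=\dot M_\gamma$. By \ref{family}(1) it has a $\gamma$-family $F_\gamma$. Apply \ref{facts}(4), in $V$, to the set of sentences true in every $(\gA_\gamma,F_\gamma)$. We get a countable $\omega$-model $(\gM,F)$ in which $\gamma$ is ill founded. By \ref{limit} we get a countable template $\gN\in V$, an $\omega$-model in which $\gamma$ is ill founded.

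Each member of $H(\omega)$ is definable, so $\gN$ has the true $\bB$, $\dot T$ and $p$, and it satisfies the assertion about what $p$ forces. Since $\gN\in V$, the filter $g$ is generic over it.]
\medskip

Part (1) follows from $\boxplus_1$ and $\boxplus_2$. In case (2), the ill founded ordinal $\gamma^{\gN}$ embeds into the predicate $P$ of the model built in $\boxplus_1$. The last sentence of (2) follows by the L\"owenheim--Skolem theorem. By that theorem again, a model of cardinality $\beth_{n+1}$ gives the hypothesis of (1), hence $\circledast$. Together with $\boxplus_1$ this proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\Gamma_n(T)$ be the first order theory, with constants $\dot M$ and $c_a$ for $a\in I^0$, consisting of:
\begin{itemize}
\item the axioms for frames, and (T1)--(T3);
\item ``$\bP$ forces that $\dot M$ is a structure with universe $\lambda$ and $|P^{\dot M}|=|\kappa_0|$'';
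\item ``$\bP$ forces $\dot M\models\varphi$'', for each $\varphi\in T$.
\end{itemize}
It is recursive in $T$, and it does not mention $m$ or $m'$.

\medskip\noindent$\boxplus_3$ If in $V[G]$ each finite subset of $T$ has a model of type $(\beth_{m+n}^{+\omega},\beth_m)$, then $\Gamma_n(T)$ is consistent.

[Why? In $V$, interpret the constant $\kappa_i$ as $\kappa_{m+i}$, $\lambda$ as $\kappa_{m+n}^{+\omega}$, and $\bB$ as $\prod_{i<m}\Add(\kappa_i,\kappa_{i+1})$. A finite part of $T$ has a suitable model in $V[G_{\le m+n}]$. By homogeneity the trivial condition forces this, so there is a suitable $\dot M$. By \ref{family}(2) we can also satisfy any finite part of (T1)--(T3).]

\medskip\noindent$\boxplus_4$ (ZFC) If $\Gamma_n(T)$ is consistent and $2^{<\beth_i(\mu)}=\beth_i(\mu)$ for $0\le i\le n$, then $T$ has a model of type $(\beth_{n+1}(\mu),\mu)$.

[Why? Add constants $b_\xi$ for $\xi<\mu$, and $d_t$ for $t\in{}^{\mu>}2$. Add axioms saying that the $b_\xi\in\bB$ get stronger as $\xi$ increases, and that $t\mapsto d_t\in\bC_0$ preserves $\unlhd$.

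Add also the following axioms, for $\xi<\mu$ and distinct $t_1,\dots,t_k\in{}^\xi2$. Let $\tau$ be a term in the $c_a$, the $b_\zeta$ with $\zeta<\xi$, and the $d_t$ with $\lg(t)<\xi$. If $\tau$ is a dense open subset of $\bB\times\bC_0^k$, then $(b_\xi,d_{t_1},\dots,d_{t_k})\in\tau$.

Any finitely many of these axioms can be satisfied in a model of $\Gamma_n(T)$, by choosing the constants level by level. Take a model of them all, and let $\gN$ be the hull of the constants. The new constants denote members of $H(\kappa_0)$, so in the original countable vocabulary $\gN$ is a template. It has cardinality at most $\mu$. The $d_t$ on one level are distinct, so $\kappa_0$ has exactly $\mu$ predecessors in $\gN$.

Let $g$ be generated by the $b_\xi$. The $2^\mu$ chains $\{d_{x\rest\xi}:\xi<\mu\}$, for $x\in{}^\mu2$, satisfy \ref{stretch}(d), because each element of $\gN$ is a term in finitely many constants. Apply \ref{stretch} with $\mu_i=\beth_i(\mu)$, and interpret $\dot M$.]
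\medskip

The first assertion of the theorem follows by taking $\mu=\beth_{m'}$. With the L\"owenheim--Skolem theorem, we see that in $V[G]$ the theory $T$ has a model of type $(\beth_{m+n+1},\beth_m)$ if and only if $\Gamma_n(T)$ is consistent. This gives transfer, compactness and recursive enumerability.
\end{proof}

\section{All cardinals, from an inaccessible}

Let $\iota,\rho$ be as in \ref{C}(1), and let $K$ be generic over $V$ for $\bK=\Col(\omega,{<}\iota)\times\Add(\omega,\rho)$. A \emph{small factor} of $\bK$ is its restriction to an initial segment of the collapse and fewer than $\iota$ Cohen coordinates. By the $\iota$-c.c., every real of $V[K]$ is added by a small factor.

\begin{claim}\label{ultra}
Let $\bK=\bS\times\bK'$ with $\bS$ a small factor, and let $W=V[K\rest\bS]$. There are a larger small factor $\bS_1$ and, in $W_1=V[K\rest\bS_1]$, an ultrafilter $U$ on $\mathcal P(\omega_1)^W$ such that the ultrapower map $j$ of $W$, formed with functions from $W$, satisfies:
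\begin{enumerate}
\item[(a)] the ultrapower is an $\omega$-model;
\item[(b)] $j(\omega_1^W)$ is ill founded;
\item[(c)] in $W_1$, the partial order $j(\bK')$ is a projection of $\bK/\bS_1$.
\end{enumerate}
\end{claim}

\begin{proof}
Choose $\bS_1$ so that $\mathcal P(\mathcal P(\omega_1))^W$ is countable in $W_1$. Let $U\in W_1$ be generic over $W$ for the forcing of uncountable subsets of $\omega_1^W$. Every function $\omega_1^W\to\omega$ in $W$ is constant on a set in $U$, which gives (a).

Part (b) is the familiar failure of precipitousness for this ideal. In $W$, let $f_X(\xi)$ be the order type of $X\cap\xi$. For uncountable $Y\subseteq X$, let $Y'$ consist of the members of $Y$ in successor positions. Then $f_{Y'}<f_Y\le f_X$ on $Y'$. By genericity $\{[f_X]:X\in U\}$ has no least element.

By (a), sets which are finite in the ultrapower are really finite. So, externally, $j(\bK')$ is a finite support product of two kinds of factors. There are at most $|j(\iota)|$ collapses of sets $X$ to $\omega$, each $X$ being a proper initial segment of $j(\iota)$. There are also at most $|j(\rho)|$ Cohen coordinates.

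Counting functions in $W$, we have in $W_1$ that $|j(\iota)|\le\iota$, that $|j(\rho)|\le\rho$, and that each $|X|<\iota$. Assign to each of these collapses its own coordinate $\eta$ of the remaining L\'evy collapse, with $|\eta|\ge|X|$, and fix a surjection $\eta\to X$. Assign the Cohen coordinates injectively to remaining Cohen coordinates. This gives (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(1)]
Let $\psi$ and $\lambda$ satisfy the hypothesis of \ref{undef} in $V[K]$. Choose $\bS$ with $T=T_\psi\in W$, and take $W_1$ and $j$ from \ref{ultra}.

The ordinal $\omega_1^W$ is countable in $V[K]$. So there $T$ has an $\omega$-model with universe $\lambda$ such that $\omega_1^W$ embeds into $P$. By homogeneity $\bK'$ forces this over $W$, for some name $\dot M$. By \ref{ultra}(c), $V[K]$ contains a filter on $j(\bK')$ which is generic over $W_1$, hence over the ultrapower.

Since $j(T)=T$, this filter interprets $j(\dot M)$ as an $\omega$-model of $T$. Its universe $j(\lambda)$ contains $j[\lambda]$, so has cardinality at least $\lambda$. The ill founded order $j(\omega_1^W)$ embeds into its $P$. Now take an elementary submodel of cardinality $\lambda$ containing a decreasing sequence from $P$.
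\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(2)]
Let $\rho=\kappa_1$. Let $\bQ$ be the full product of the $\Add(\kappa_\alpha,\kappa_{\alpha+1})$ over successor $\alpha<\iota$, and let $K\times G$ be generic for $\bK\times\bQ$. The assertions on cardinals and on $\beth_\alpha$ follow by Easton's argument. Since $\bQ$ is ${<}\kappa_1$-closed, we can apply part (1) over $V[G]$. This gives (a).

We turn to (b). For limit $\alpha$ there is nothing to prove. For $\alpha=0$, use the case $n=0$ of the proof of \ref{A}(1), over the extension of $V$ by the L\'evy collapse. That model satisfies GCH, and the case $n=0$ needs no good cardinals.

So let $\alpha$ be a successor, and write $\kappa=\kappa_\alpha$ and $\kappa'=\kappa_{\alpha+1}$. The real $T=T_\psi$ lies in $V[K]$. Choose $\bS$, $W$, $W_1$ and $j$ as in \ref{ultra}, with $T\in W$, and let $\dot T$ be an $\bS$-name for $T$. Put
\[
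\gamma=\omega_1^W,\qquad\lambda=\kappa^{+\omega(\gamma+1)},\qquad\bB=\bK\times\bQ_{<\alpha}.
\]
As $\gamma$ is countable in the final model, $T$ has there an $\omega$-model with universe $\lambda$. Since $\lambda<\kappa'$, this model lies in the extension by $\bP=\bB\times\Add(\kappa,\kappa')$. By homogeneity over $W$, some $p\in K\rest\bS$ forces that a name $\dot M$ is such a model.

In $V$ form a frame $\gA$ on $H(\chi)$, with $n=0$. Interpret the constants $\kappa_0,\kappa_1$ as $\kappa,\kappa'$, and include constants for $\gamma,p,\dot T,\dot M$. By GCH and \ref{family}(1), $\gA$ has a $\gamma$-family. By \ref{ultra}(a),(b), Claim \ref{limit} applies to $\gM=j(\gA)$. It gives a template $\gN$, of cardinality at most $\kappa$.

It remains to find the filter and chains for \ref{stretch}. Let $x_\xi\in{}^\kappa2$, $\xi<\kappa'$, be the Cohen subsets added by $G_\alpha$, and let
\[
F_\xi=\{j(x_\xi\rest\eta):\eta<\kappa\}.
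\]
By \ref{ultra}(c), the final model contains a filter $K'\subseteq j(\bK')$ generic over $W_1[G]$. Let $g$ be the product of $j(K\rest\bS)$, $K'$, and the filter generated by $j[G_{<\alpha}]$.

\medskip\noindent$\boxplus_5$ For distinct $\xi_1,\dots,\xi_k$, the set $g\times F_{\xi_1}\times\dots\times F_{\xi_k}$ meets every dense open subset $D\in\gM$ of $j(\bB\times({}^{\kappa>}2)^k)$.

[Why? Let $\mathbb R=\bQ_{<\alpha}\times({}^{\kappa>}2)^k$, and let $R$ be its $W$-generic filter given by $G_{<\alpha}$ and the $x_{\xi_l}$. By \ref{facts}(2), in $W$ the intersection of $\omega_1^W$ dense open subsets of $\mathbb R$ is dense. So $j[R]$ meets every dense open subset of $j(\mathbb R)$ in the ultrapower of $W$.

By elementarity $j(K\rest\bS)$ is generic over $\gM$. Hence
\[
D_1=\{(q,r):(s,q,r)\in D\text{ for some }s\in j(K\rest\bS)\}
\]
is a dense open subset of $j(\bK'\times\mathbb R)$, and it belongs to the ultrapower. For each $q$, the set of $r$ such that $(q',r)\in D_1$ for some extension $q'$ of $q$ is dense open and in the ultrapower, so it meets $j[R]$. Therefore
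\[
\{q:(q,r)\in D_1\text{ for some }r\in j[R]\}
\]
is dense in $j(\bK')$. It belongs to $W_1[G]$, so it meets $K'$.]
\medskip

By \ref{limit}, the relevant dense sets of $\gN$ are among those of $\gM$. So \ref{stretch} applies, with $\mu_1=\kappa'$. The filter $g$ contains $j(p)$ and interprets $j(\dot T)$ as $j(T)=T$. We obtain an $\omega$-model of $T$ of cardinality $\kappa'=\beth_{\alpha+1}$, proving (b).

For (c), each $\beth_\alpha^{+\beta}$ is characterizable by \ref{opt}(1). Conversely, let $\psi$ characterize $\mu$. The Hanf number of $\Lw$ is $\beth_{\omega_1}$ \cite{Mo}, so $\beth_\alpha\le\mu<\beth_{\alpha+1}$ for some $\alpha<\omega_1$. By (b), $\mu<\beth_\alpha^{+\omega_1}$.
\end{proof}

\begin{discussion}
Statements $\boxplus_1$ and $\boxplus_4$ are theorems of ZFC. So the universe of \S3 is extremal: a sentence that has a model of cardinality $\beth_{n+1}$ there has one in every outer model satisfying $2^{<\beth_i}=\beth_i$ for $1\le i\le n$.

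Three things are left open. We do not know whether the inaccessible is needed in \ref{C}. In \ref{C}(2) we keep $\beth_{\delta+1}=\beth_\delta^+$ at limit $\delta$, and we have not proved the transfer across a large gap at such a $\delta$, where the singular cardinal hypothesis would fail. Finally, we have not treated the versions for $\mathbb L_{\mu^+,\omega}$ with uncountable $\mu$, which are also proposed in \cite{Sh1176}.
\end{discussion}

\end{document}
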